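\documentclass{amsart}
\title{The homotopy theory of normed symmetric monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\SM}{\mathcal{SM}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\Alg}{\textnormal{-}\mathbf{Alg}}
\newcommand{\AlgPs}{\textnormal{-}\mathbf{AlgPs}}
\newcommand{\AlgLax}{\textnormal{-}\mathbf{AlgLax}}
\newcommand{\Sd}{\mathrm{Sd}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\red}{\mathrm{red}}
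\newcommand{\id}{\mathrm{id}}
\newcommand{\tn}{\otimes}
\newcommand{\adj}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem \ref{thm:NSMC}}
\newtheorem*{thmB}{Theorem \ref{thm:comp}}
\newtheorem*{thmC}{Theorem \ref{thm:sharp}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Rubin's coherence theorem for normed symmetric monoidal categories (NSMCs) implies that their classifying spaces are $N_\infty$ spaces. We prove that this construction is an equivalence of homotopy theories, for every finite group and every collection of norms, and that it comes from a Quillen equivalence with a Thomason model structure on NSMCs. Both statements follow from a comparison theorem for algebras over $\Sigma$-free operads in $G$-categories, which also yields a Thomason model structure on ordinary permutative categories. Finally, we determine exactly which strict relations can be imposed on NSMCs without losing the equivalence, and which can be imposed without losing the model structure.
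\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A structured category has a structured classifying space, and one may ask whether every structured space arises in this way. For bare categories the answer is yes in a strong sense: Thomason \cite{ThomCat} put a model structure on $\Cat$ that is Quillen equivalent to simplicial sets. For symmetric monoidal categories, whose classifying spaces are $E_\infty$ spaces, Thomason \cite{ThomSpec} proved that every connective spectrum is obtained, and Mandell \cite{Mandell} proved the corresponding statement before group completion.

Now let $G$ be a finite group. The equivariant counterparts of $E_\infty$ spaces are the $N_\infty$ spaces of Blumberg and Hill \cite{BH}. They come in many kinds, distinguished by an indexing system that lists their norm maps. Rubin \cite{Rubin} introduced a categorical version. Given a set of exponents $\cT$, that is, a family of finite ordered sets with actions of subgroups of $G$, a \emph{$\cT$-normed symmetric monoidal category} ($\cT$-NSMC) is a symmetric monoidal $G$-category with a compatible twisted tensor product for each member of $\cT$. Rubin's coherence theorem identifies $\cT$-NSMCs with the algebras over an operad $\SM_\cT$, and it follows that the classifying space of a $\cT$-NSMC is an algebra over the $N_\infty$ operad $B\SM_\cT$ \cite[Theorems 5.6 and 5.7]{Rubin}.

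These results do not say which $N_\infty$ spaces, or which maps between them, are obtained. We show that up to homotopy, all of them are. Call a $G$-functor a \emph{weak equivalence} if it induces a homotopy equivalence on the classifying spaces of all fixed point categories.

\begin{thmA}
Let $\cT$ be any set of exponents. After inverting weak equivalences, the classifying space functor is an equivalence of $\infty$-categories from $\cT$-NSMCs to $B\SM_\cT$-spaces. Strict, strong, and lax normed functors all give the same $\infty$-category. Moreover, $\cT$-NSMCs and strict functors form a proper combinatorial model category, which is Quillen equivalent to simplicial $N\SM_\cT$-algebras.
\end{thmA}

The closest earlier result is due to Lenz \cite{Lenz}, who proved equivariant versions of Thomason's and Mandell's theorems for the genuine permutative $G$-categories of Guillou and May \cite{GM}. This is the case in which all norms are present, and his proof passes through $G$-global homotopy theory. Calle, Chan, and P\'eroux \cite{CCP} realize all connective genuine $G$-spectra by categorical Mackey functors. For a general indexing system, Marc \cite{Marc} used NSMCs to identify $N_\infty$ spaces with incomplete Mackey functors in spaces. Combining his theorem with ours shows that NSMCs model these too (Corollary \ref{cor:Mackey}).

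As far as we know, the model structure is new even when $G$ is trivial and $\cT$ is empty. Thomason's model structure has been extended to $G$-categories \cite{BMOOPY}, and by Pavlov \cite{Pavlov} to monoids and enriched categories. However, it is not monoidal, so the usual transfer theorems for operads do not apply, and Lenz \cite[Introduction]{Lenz} raises the question of whether it transfers to operadic algebras, even for the trivial group. The next theorem addresses this question. Write $\sO^\red$ for the universal operad under $\sO$ that has a single nullary operation.

\begin{thmB}
Let $\sO$ be any $\Sigma$-free operad in $G$-categories. Then the nerve is an equivalence of homotopy theories from $\sO$-algebras to $N\sO$-algebras. If $\sO^\red$ is also $\Sigma$-free, for instance if $\sO(0)=*$, then Thomason's model structure transfers to $\sO$-algebras, and $\Ex^2N$ is a right Quillen equivalence.
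\end{thmB}

For trivial $G$, and at the level of homotopy categories, the first statement is a theorem of Fiedorowicz, Stelzer, and Vogt \cite[Theorem 11.2]{FSV}.

One would like to drop the two freeness hypotheses. This is impossible. Rubin also considers NSMCs subject to an arbitrary set $R$ of strict relations, which are the algebras over an operad $\SM_{(\cT,R)}$, and for these operads both hypotheses are necessary.

\begin{thmC}
Let $\sO=\SM_{(\cT,R)}$. The classifying space functor from $(\cT,R)$-NSMCs to $B\sO$-spaces is an equivalence of homotopy theories if and only if $\sO$ is $\Sigma$-free. Thomason's model structure transfers to $(\cT,R)$-NSMCs if and only if $\sO^\red$ is $\Sigma$-free.
\end{thmC}

The two conditions differ (Example \ref{ex:differ}). When the transfer fails, we do not decide whether some other model structure has the same weak equivalences.

The proof of Theorem \ref{thm:comp} is a cell induction through enveloping operads, a standard method \cite{BM}, \cite{Fresse}, in which the cells are Thomason's Dwyer maps \cite{ThomCat}. The usual argument would attach pushout powers of these maps one at a time, and such powers need not be Dwyer maps. The new ingredient is Proposition \ref{prop:cell}, which computes the whole cell attachment as a category and compares it with the simplicial one by Quillen's Theorem A.

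\subsection*{Organization} Weak equivalences and enveloping operads are set up in \S\ref{sec:prelim}. The comparison theorem is stated and applied to NSMCs in \S\ref{sec:comp}, and its proof occupies \S\ref{sec:proof}. Strict relations, together with left properness, are treated in \S\ref{sec:strict}.

\subsection*{Conventions} The group $G$ is finite, operads are symmetric and taken with respect to the cartesian product, and spaces are compactly generated. We write $N$ for the nerve and $B=|N(-)|$. Notation for NSMCs follows \cite{Rubin}, except that we only use the underlying $1$-categories of the $2$-categories defined there.

\section{Homotopy theories of operadic algebras}\label{sec:prelim}

\subsection{Weak equivalences} Let $\Gamma$ be a finite group. A map of $\Gamma$-spaces or $\Gamma$-simplicial sets is a \emph{$\Gamma$-weak equivalence} if it is a weak homotopy equivalence on $\Lambda$-fixed points for every subgroup $\Lambda\subset\Gamma$. A $\Gamma$-functor is a $\Gamma$-weak equivalence if its nerve is. Fixed points of simplicial sets commute with filtered colimits and with pushouts along monomorphisms. Hence $\Gamma$-weak equivalences of simplicial sets are closed under filtered colimits and satisfy the gluing lemma. Their realizations are $\Gamma$-homotopy equivalences, by the equivariant Whitehead theorem.

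\begin{defn}
Let $\sO$ be an operad in $G$-categories, $G$-simplicial sets, or $G$-spaces. We write $\sO\Alg$ for the category of its algebras and their strict morphisms, and $\bP_\sO$ or $\bP$ for the free algebra functor. A map of algebras is a \emph{weak equivalence} if it is a $G$-weak equivalence. A map of operads is a \emph{weak equivalence} if it is a $(G\times\Sigma_n)$-weak equivalence in each arity $n$. The operad $\sO$ is \emph{$\Sigma$-free} if each $\Sigma_n$ acts freely on $\sO(n)$, and \emph{reduced} if $\sO(0)=*$.
\end{defn}

For an operad in $\Cat^G$, there are larger categories $\sO\AlgPs\subset\sO\AlgLax$ with the same objects \cite[Definition 4.2]{Rubin}. A lax morphism is a $G$-functor $F$ with transformations $\partial_o:o\circ F^{\times n}\Rightarrow F\circ o$ for $o\in\sO(n)$, which are natural and equivariant in $o$ and compatible with the operadic unit and composition. For a pseudomorphism they are invertible. In both cases, weak equivalences are detected on $F$.

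A functor that preserves weak equivalences is an \emph{equivalence of homotopy theories} if it induces an equivalence on $\infty$-categorical localizations. This holds whenever it has an inverse, up to zigzags of natural weak equivalences, that also preserves weak equivalences. For example, if $\sQ$ is an operad in $\sSet^G$, then realization $\sQ\Alg\to|\sQ|\Alg$ is an equivalence of homotopy theories, with inverse the singular complex.

\subsection{Subdivision} Let $c:\sSet\to\Cat$ be the left adjoint of $N$. It preserves finite products, and $cN=\id$. Let $\Sd\dashv\Ex$ be Kan's subdivision adjunction. The functor $\Ex$ preserves limits, filtered colimits, and weak equivalences. There is a natural weak equivalence $j:X\to\Ex^2X$, and the unit $X\to\Ex^2\Sd^2X$ is also a weak equivalence \cite[\S III.4]{GJ}.

We give $\sSet^G$ the model structure with the $G$-weak equivalences and with generating cofibrations and generating acyclic cofibrations
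\begin{equation}\label{eq:gens}
G/H\times(\partial\Delta^n\to\Delta^n)\quad\text{and}\quad G/H\times(\Lambda^n_k\to\Delta^n).
\end{equation}
It transfers to $\sQ\Alg$ for every operad $\sQ$ in $\sSet^G$ \cite[\S1]{Lenz}. A \emph{cell $\sQ$-algebra} is one built from the initial algebra $\sQ(0)$ by transfinitely many pushouts of free generating cofibrations.

\begin{defn}
Let $\sO$ be an operad in $\Cat^G$. The \emph{Thomason model structure} on $\sO\Alg$, if it exists, is the one in which $F$ is a weak equivalence or a fibration exactly when $\Ex^2NF$ is one in $\sSet^G$.
\end{defn}

\begin{defn}
A \emph{Dwyer pair} $(L,K)$ consists of a $G$-poset $L$ and a $G$-stable, downward closed subset $K$, such that for each $y\in L$ the set $K_{\le y}=\{k\in K\mid k\le y\}$ is either empty or has a greatest element $r(y)$.
\end{defn}

The set on which $r$ is defined is upward closed. The map $r$ is monotone and equivariant, and it is the identity on $K$.

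\begin{ex}\label{ex:dwyer}
If $Y_0\to Y_1$ is one of the maps \eqref{eq:gens}, then $c\Sd^2Y_i$ is the poset of nonempty chains of faces of $Y_i$, and its nerve is $\Sd^2Y_i$. The pair $(c\Sd^2Y_1,c\Sd^2Y_0)$ is a Dwyer pair: $r(y)$ is the subchain of $y$ consisting of the faces that lie in $Y_0$.
\end{ex}

\subsection{Enveloping operads} In this subsection we work in either $\Cat^G$ or $\sSet^G$. The functor $\sQ\mapsto\sQ(0)$, from operads under $\sO$ to $\sO$-algebras, has a left adjoint $A\mapsto\sO_A$, called the \emph{enveloping operad}. We use the following standard facts \cite[\S1]{BM}, \cite[\S4.1]{Fresse}. We have $\sO_A(0)=A$, the $\sO_A$-algebras are the $\sO$-algebras under $A$, and there is a coequalizer
\begin{equation}\label{eq:coeq}
\coprod_k\sO(m+k)\times_{\Sigma_k}(\bP A)^k\rightrightarrows\coprod_k\sO(m+k)\times_{\Sigma_k}A^k\to\sO_A(m),
\end{equation}
whose two maps are composition in $\sO$ and the action on $A$.

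\begin{defn}
The \emph{reduction} $\sO^\red=\sO_*$ is the enveloping operad of the terminal algebra.
\end{defn}

Thus $\sO^\red$ is initial among reduced operads under $\sO$, and every $\sO_A$ maps to it. Note that an operad that maps to a $\Sigma$-free operad is itself $\Sigma$-free.

\begin{defn}
Let $\sQ$ be an operad, let $X\subset Y$ be $G$-objects, and let $f:X\to\sQ(0)$ be a $G$-map. We write $\sQ\adj{Y}$ for the universal operad under $\sQ$ equipped with a $G$-map $Y\to\sQ\adj{Y}(0)$ that agrees with $f$ on $X$.
\end{defn}

For any $G$-map $X\to A$, comparing universal properties gives
\begin{equation}\label{eq:env}
\sO_{A\sqcup_{\bP X}\bP Y}\cong\sO_A\adj{Y}.
\end{equation}

In simplicial sets, $\sQ\adj{Y}$ is computed degreewise and is easy to describe. The simplicial set $\sQ\adj{Y}(m)$ is the quotient of $\coprod_n\sQ(m+n)\times_{\Sigma_n}Y^n$ in which a coordinate $x\in X$ may be removed by substituting $f(x)$ into the corresponding input. Each simplex has a \emph{normal form}, unique up to $\Sigma_n$, with no coordinate in $X$. Indeed, in each degree the normal forms constitute an operad with the required universal property.

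Filtering by the number of coordinates in the normal form gives $\sQ(m)=F_0\subset F_1\subset\cdots$, where $F_n$ is a pushout of
\begin{equation}\label{eq:filt}
F_{n-1}\leftarrow\sQ(m+n)\times_{\Sigma_n}\partial Y^n\hookrightarrow\sQ(m+n)\times_{\Sigma_n}Y^n.
\end{equation}
Here $\partial Y^n\subset Y^n$ consists of the tuples with at least one coordinate in $X$.

\begin{lem}\label{lem:inv}
In $\sSet^G$, consider a map $(\sQ,Y,X,f)\to(\sQ',Y',X',f')$ of such data. If $\sQ\to\sQ'$, $X\to X'$, and $Y\to Y'$ are weak equivalences, then so is $\sQ\adj{Y}\to\sQ'\adj{Y'}$. In particular, $\sQ\to\sQ\adj{Y}$ is a weak equivalence whenever $X\to Y$ is.
\end{lem}

\begin{proof}
The map $(|Y|,|X|)\to(|Y'|,|X'|)$ of $G$-CW pairs is a $G$-homotopy equivalence on both terms, so it is a $G$-homotopy equivalence of pairs. Hence $(|Y^n|,|\partial Y^n|)\to(|Y'^n|,|\partial Y'^n|)$ is a $(G\times\Sigma_n)$-homotopy equivalence of pairs. Multiply by the $(G\times\Sigma_m\times\Sigma_n)$-homotopy equivalence $|\sQ(m+n)|\to|\sQ'(m+n)|$ and pass to $\Sigma_n$-orbits. This shows that the map is a $(G\times\Sigma_m)$-weak equivalence on the middle and right terms of \eqref{eq:filt}. The first claim follows from the gluing lemma, induction on $n$, and passage to the union. For the second, use $(\sQ,X,X,f)\to(\sQ,Y,X,f)$.
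\end{proof}

\begin{lem}\label{lem:crit}
Let $\sQ$ be an operad in $\sSet^G$, and let $\bL:\sQ\Alg\rightleftarrows\mathbf{C}:\bR$ be an adjunction. Call a map of $\mathbf{C}$ a weak equivalence if its image under $\bR$ is one. If the unit $X\to\bR\bL X$ is a weak equivalence for every cell algebra $X$, then $\bR$ is an equivalence of homotopy theories.
\end{lem}

\begin{proof}
The small object argument gives a natural weak equivalence $X^c\to X$ with $X^c$ a cell algebra. The maps $X\leftarrow X^c\to\bR\bL X^c$ are natural weak equivalences, so $X\mapsto\bL X^c$ preserves weak equivalences. The natural map $\bL((\bR A)^c)\to A$ is a weak equivalence, because applying $\bR$ and precomposing with the unit yields $(\bR A)^c\to\bR A$.
\end{proof}

As a first application, we recover invariance under change of operad (cf.\ \cite[\S1]{Lenz}).

\begin{cor}\label{cor:change}
If $\varphi:\sQ\to\sQ'$ is a weak equivalence of operads in $\sSet^G$, then $\varphi^*:\sQ'\Alg\to\sQ\Alg$ is an equivalence of homotopy theories.
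\end{cor}

\begin{proof}
Let $\varphi_!$ be the left adjoint. The map $\sQ_X\to\sQ'_{\varphi_!X}$ is a weak equivalence when $X$ is initial. This property is preserved by filtered colimits, and by cell attachments because of \eqref{eq:env} and Lemma \ref{lem:inv}. In arity $0$ the map is the unit, so Lemma \ref{lem:crit} applies.
\end{proof}

\section{The comparison theorem}\label{sec:comp}

\subsection{Algebras over $\Sigma$-free operads} Let $\sO$ be an operad in $\Cat^G$, and let $\sC$ be an $\sO$-algebra. Since $\Ex^2N$ preserves products, $\Ex^2N\sC$ is an $\Ex^2N\sO$-algebra, and we restrict its action along $j:N\sO\to\Ex^2N\sO$. This defines a functor
\[
\bR=\Ex^2N:\sO\Alg\to N\sO\Alg,
\]
and $j:N\Rightarrow\bR$ is a natural weak equivalence. The functor $\bR$ preserves limits and filtered colimits, and both categories are locally presentable, so $\bR$ has a left adjoint $\bL$. Comparing right adjoints shows that $\bL\bP_{N\sO}Y\cong\bP_\sO(c\Sd^2Y)$.

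\begin{thm}\label{thm:comp}
Let $\sO$ be a $\Sigma$-free operad in $\Cat^G$.
\begin{enumerate}
\item The functors $N:\sO\Alg\to N\sO\Alg$ and $B:\sO\Alg\to B\sO\Alg$ are equivalences of homotopy theories.
\item So are the inclusions $\sO\Alg\subset\sO\AlgPs\subset\sO\AlgLax$.
\item If $\sO^\red$ is $\Sigma$-free, then the Thomason model structure on $\sO\Alg$ exists, it is combinatorial and right proper, and $\bL\dashv\bR$ is a Quillen equivalence.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Proposition \ref{prop:unit} and Lemma \ref{lem:crit}, using $j:N\Rightarrow\bR$ and realization. Parts (2) and (3) are Propositions \ref{prop:lax} and \ref{prop:model}.
\end{proof}

\subsection{The comparison theorem for NSMCs} We recall what we need from \cite{Rubin}. The operad $\SM_\cT$ is codiscrete, meaning that there is exactly one morphism between any two operations of the same arity. Its operad of objects is freely generated by a $G$-fixed unit $e$, a $G$-fixed product $\tn$, and one norm for each member of $\cT$. Given a set $R$ of relations between operations, $\SM_{(\cT,R)}$ is the codiscrete operad on the quotient operad of objects. We use the following results.
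\begin{enumerate}
\item[(R1)] The category $\SM_{(\cT,R)}\Alg$ is isomorphic, over $\Cat^G$, to the category of $(\cT,R)$-NSMCs and strict normed functors. Likewise for strong and lax functors, and for $\SM_\cT$ \cite[Theorems 5.6 and 7.11]{Rubin}.
\item[(R2)] A map of operads out of $\SM_\cT$ factors through $\SM_{(\cT,R)}$ if and only if it sends the morphism $x\to y$ to an identity whenever $xRy$ \cite[Proposition 7.6]{Rubin}.
\item[(R3)] The operad $\SM_\cT$ has a reduced codiscrete quotient $\sP_\cT$, whose algebras are the $\cT$-normed permutative categories. Both $B\SM_\cT$ and $B\sP_\cT$ are $N_\infty$ operads, so in particular they are $\Sigma$-free. For both, the admissible sets form the indexing system generated by $\cT$ \cite[Theorem 5.7, Example 7.13, Theorem 7.14]{Rubin}.
\end{enumerate}

\begin{thm}\label{thm:NSMC}
Let $\cT$ be any set of exponents. The functors
\[
\cT\mathbf{SMLax}\leftarrow\cT\mathbf{SMStg}\leftarrow\cT\mathbf{SMSt}\xrightarrow{\ B\ }B\SM_\cT\Alg
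\]
are equivalences of homotopy theories. The Thomason model structure on $\cT\mathbf{SMSt}$ exists and is proper and combinatorial, and $\Ex^2N:\cT\mathbf{SMSt}\to N\SM_\cT\Alg$ is a right Quillen equivalence.
\end{thm}

\begin{proof}
By (R3) there are maps $\SM_\cT\to\SM_\cT^\red\to\sP_\cT$, so $\SM_\cT^\red$ is $\Sigma$-free. Everything except left properness now follows from (R1) and Theorem \ref{thm:comp}. All three operads are codiscrete (Lemma \ref{lem:red}), so their fixed point categories are empty or contractible. By (R3), the same subgroups of $G\times\Sigma_n$ have fixed points in $\SM_\cT(n)$ and in $\sP_\cT(n)$. Hence $\SM_\cT\to\SM_\cT^\red$ is a weak equivalence, and Proposition \ref{prop:proper} gives left properness.
\end{proof}

\begin{cor}\label{cor:Mackey}
Let $\cI$ be the indexing system generated by $\cT$. The homotopy theory of $\cT$-NSMCs is equivalent to that of the algebras over any $N_\infty$ operad in $\sSet^G$ with admissible sets $\cI$. It is also equivalent to the $\infty$-category of $\cI$-incomplete Mackey functors in spaces, that is, of product-preserving presheaves on the $(2,1)$-category of spans of finite $G$-sets associated with $\cI$.
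\end{cor}

\begin{proof}
If $\sQ$ is such an operad, then both projections out of $\sQ\times N\SM_\cT$ are weak equivalences, so the first claim follows from Corollary \ref{cor:change}. The main theorem of \cite{Marc} identifies the $\infty$-category of algebras over one such operad with the $\infty$-category of $\cI$-incomplete Mackey functors.
\end{proof}

\begin{ex}
The categorical Barratt--Eccles operad $\sP$, its genuine equivariant version $\sP_G$ \cite{GM}, and the operads $\sP_\cT$ are all reduced and $\Sigma$-free. Thus permutative categories, permutative $G$-categories, and $\cT$-normed permutative categories carry Thomason model structures, and each is Quillen equivalent to the corresponding category of simplicial algebras. These operads have the form $\SM_{(\cT,R)}$ \cite[Corollary 7.12]{Rubin}, so the model structures are proper by Proposition \ref{prop:proper}.
\end{ex}

\section{The proof of the comparison theorem}\label{sec:proof}

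\subsection{Attaching one cell} The following result carries most of the proof.

\begin{prop}\label{prop:cell}
Let $\sO$ be a $\Sigma$-free operad in $\Cat^G$, let $(L,K)$ be a Dwyer pair, and let $f:K\to\sO(0)$ be a $G$-functor. Then $\sO\adj{L}$ is $\Sigma$-free, and the canonical map $(N\sO)\adj{NL}\to N(\sO\adj{L})$ is a weak equivalence of operads.
\end{prop}

Since $c$ preserves finite products, the adjunction $c\dashv N$ lifts to operads, and universal properties give $c((N\sO)\adj{NL})\cong\sO\adj{L}$. Fix $m\ge0$ and set
\[
\Gamma=G\times\Sigma_m,\qquad E=(N\sO)\adj{NL}(m),\qquad V=L\setminus K.
\]
We must show that $\Sigma_m$ acts freely on $cE$ and that the unit $E\to NcE$ is a $\Gamma$-weak equivalence. We define a category $\sB$, identify it with $cE$, and then study the slices of $E\to N\sB$.

\subsubsection{Step 1: the category $\sB$} For a finite set $S$, let $M(S)$ be the $\Gamma$-category $\sO(m+|S|)$ with its last $|S|$ inputs labeled by $S$. It is functorial in bijections of $S$. For $U\subset S$, substituting values of $f$ into the inputs in $S\setminus U$ defines a $\Gamma$-functor
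\[
M(S)\times K^{S\setminus U}\to M(U),\qquad(o,k)\mapsto o[k].
\]
We use the same notation for morphisms. Iterated substitutions may be performed in any order.

By normal forms, the vertices of $E$ are the classes $[S,o,v]$, where $o$ is an object of $M(S)$ and $v\in V^S$, taken up to bijections of $S$. Since $\Sigma_m\times\mathrm{Aut}(S)$ acts freely on $M(S)$, two representatives of a vertex are related by a \emph{unique} bijection, and $\Sigma_m$ acts freely on the vertices. The latter are the objects of $cE$, so $\sO\adj{L}$ is $\Sigma$-free.

Given $(S,o,v)$, call $U\subset S$ a \emph{support} of $v$ if $r(v_j)$ is defined for every $j\in S\setminus U$. For a support $U$, define $v^U\in L^S$ and $o_U\in M(U)$ by
\[
v^U_i=\begin{cases}v_i&i\in U\\ r(v_i)&i\notin U\end{cases}\qquad\text{and}\qquad o_U=o\big[(r(v_j))_{j\in S\setminus U}\big].
\]

The objects of $\sB$ are the vertices of $E$. A morphism with target $[S,o,v]$ is a triple $(U,u,g)$, in which $U$ is a support of $v$, the tuple $u\in V^U$ satisfies $u\le v|_U$, and $g:p\to o_U$ is a morphism of $M(U)$. Its source is $[U,p,u]$. A different representative of the target gives the same set of triples, via the unique bijection between the two representatives.

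If $(U',u',g')$ is a morphism with target $[U,p,u]$, then $U'$ is also a support of $v$, and we set
\[
(U,u,g)\circ(U',u',g')=\Big(U',\,u',\,g\big[(r(u_j)\le r(v_j))_{j\in U\setminus U'}\big]\circ g'\Big).
\]
The identity of $[S,o,v]$ is $(S,v,\id_o)$. Composition is associative because substitution is functorial and may be performed in stages. The group $\Gamma$ acts on $\sB$ through its actions on $M(S)$ and $L$.

\subsubsection{Step 2: the isomorphism $cE\cong\sB$} For $y\in L^S$, let $S_y=\{i\mid y_i\in V\}$. If $y\le y'$, then $S_y\subset S_{y'}$, and $y_j\le r(y'_j)$ for $j\notin S_y$. Define $\theta_S:M(S)\times L^S\to\sB$ by
\begin{align*}
\theta_S(o,y)&=\big[S_y,\ o[(y_j)_{j\notin S_y}],\ y|_{S_y}\big],\\
\theta_S(g,y\le y')&=\big(S_y,\ y|_{S_y},\ g[(y_j\le r(y'_j))_{j\notin S_y}]\big).
\end{align*}
This is a functor. Indeed, for a second morphism $(g',y'\le y'')$, the third entry of the composite of the two images is
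\[
g'\big[(r(y'_j)\le r(y''_j))_{j\notin S_y}\big]\circ g\big[(y_j\le r(y'_j))_{j\notin S_y}\big]=(g'g)\big[(y_j\le r(y''_j))_{j\notin S_y}\big].
\]
The $\theta_S$ are compatible with bijections of $S$ and with substitution of coordinates in $K$. They therefore induce a $\Gamma$-map $E\to N\sB$, and hence a $\Gamma$-functor $\theta:cE\to\sB$ that is the identity on objects.

\begin{lem}
The functor $\theta$ is an isomorphism.
\end{lem}

\begin{proof}
Let $\iota_S:M(S)\times L^S\to cE$ be the canonical functor. For $(U,u,g)$ with target $[S,o,v]$, put
\[
\psi(U,u,g)=\iota_S(\id_o,v^U\le v)\circ\iota_U(g,u\le v|_U).
\]
The two factors are composable because $\iota_S(o,v^U)=\iota_U(o_U,v|_U)$. The definitions give $\theta\psi=\id$ directly.

An edge of $E$ in normal form is a morphism $(g,y\le v)$ of some $M(S)\times L^S$ with $v\in V^S$. Putting $U=S_y$, we have $y\le v^U\le v$, and therefore
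\begin{equation}\label{eq:factor}
\iota_S(g,y\le v)=\iota_S(\id,v^U\le v)\circ\iota_U\big(g[(y_j\le r(v_j))_{j\notin U}],\,y|_U\le v|_U\big).
\end{equation}
The right side is $\psi\theta_S(g,y\le v)$. Thus $\psi\theta$ fixes the edges of $E$. These generate $cE$, so it remains to see that $\psi$ is a functor.

It clearly preserves identities. The composite $\psi(U,u,g)\circ\psi(U',u',g')$ has four factors, and the middle two compose to $\iota_U(g,u^{U'}\le v|_U)$. By \eqref{eq:factor}, this equals
\[
\iota_S(\id_o,v^{U'}\le v^U)\circ\iota_{U'}\big(g[(r(u_j)\le r(v_j))_{j\in U\setminus U'}],\,u|_{U'}\le v|_{U'}\big).
\]
Composing with the outer factors $\iota_S(\id_o,v^U\le v)$ and $\iota_{U'}(g',u'\le u|_{U'})$ gives $\psi((U,u,g)\circ(U',u',g'))$.
\end{proof}

\subsubsection{Step 3: the slices} For $b\in\sB$, let $E/b=E\times_{N\sB}N(\sB/b)$. A simplex of $E/b$ is a simplex of $E$ together with a morphism from its last vertex to $b$.

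\begin{lem}\label{lem:slice}
If a subgroup $\Lambda\subset\Gamma$ fixes $b$, then $(E/b)^\Lambda$ is weakly contractible.
\end{lem}

\begin{proof}
Write $b=[S,o,v]$. The supports of $v$ are the subsets of $S$ that contain $U_0=\{i\mid K_{\le v_i}=\varnothing\}$. For each support $U$, let
\[
Z_U=(M(U)/o_U)\times\prod_{i\in U}L_{\le v_i},
\]
and let $\partial Z_U$ be the full subcategory of objects with at least one coordinate in $K$. Since $K$ is downward closed, a simplex of $NZ_U$ lies in $N\partial Z_U$ exactly when its last vertex does, and then one of its coordinates lies entirely in $NK$.

Sending $(g:p\to o_U,\,y)$ to $\theta_S(\id_o,v^U\le v)\circ\theta_U(g,y\le v|_U)$ defines a functor $Z_U\to\sB/b$. When $y\in V^U$, its value is the morphism $(U,y,g)$. Together with the canonical map $N(M(U)\times L^U)\to E$, this functor defines a map $\chi_U:NZ_U\to E/b$.

Let $F_n\subset E/b$ be the preimage of the $n$th stage of the filtration \eqref{eq:filt} of $E$. Then $\chi_U$ sends $N\partial Z_U$ into $F_{|U|-1}$. Now take a simplex of $F_n$ that is not in $F_{n-1}$. The normal form of the underlying simplex of $E$ has $n$ coordinates, each a chain in $L$ that ends in $V$. The morphism from the last vertex to $b$ is a triple $(U,u,g)$, and there is a unique bijection of the $n$ coordinates with $U$ that carries the last vertex to the source of this triple. Relabeling by this bijection, we see that the given simplex is the image under $\chi_U$ of a unique simplex of $NZ_U$ outside $N\partial Z_U$, for a unique support $U$ of size $n$. Hence $F_n$ is the pushout of
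\begin{equation}\label{eq:slicefilt}
F_{n-1}\leftarrow\coprod_{|U|=n}N\partial Z_U\hookrightarrow\coprod_{|U|=n}NZ_U.
\end{equation}

For $\lambda\in\Lambda$, there is a unique permutation of $S$ that carries $(\lambda o,\lambda v)$ to $(o,v)$. Applying $\lambda$ and then relabeling by this permutation defines an action of $\Lambda$ on $\coprod_UZ_U$, for which \eqref{eq:slicefilt} is equivariant. Passing to fixed points gives pushouts of the same form, involving $Z_U^\Lambda$ and $(\partial Z_U)^\Lambda$ for the $\Lambda$-stable supports $U$.

Let $U$ be such a support. The terminal object $(\id,v|_U)$ of $Z_U$ is fixed, so $Z_U^\Lambda$ is contractible. If $U=U_0$, then $\partial Z_U=\varnothing$. If $U\ne U_0$, define an equivariant endofunctor $\phi$ of $\partial Z_U$ by
\[
\phi(g,y)=(\id_{o_U},\bar y),\qquad\bar y_i=\begin{cases}r(v_i)&y_i\in K\\ v_i&y_i\in V.\end{cases}
\]
We have $y\le\bar y\ge v^{U_0}|_U$, and $(\id_{o_U},v^{U_0}|_U)$ is a fixed object of $\partial Z_U$ because $U\ne U_0$. This gives equivariant natural transformations $\id\Rightarrow\phi\Leftarrow\mathrm{const}$, so $(\partial Z_U)^\Lambda$ is contractible.

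Thus the first nonempty stage $F_{|U_0|}^\Lambda=NZ_{U_0}^\Lambda$ is contractible, and each later inclusion $F_{n-1}^\Lambda\subset F_n^\Lambda$ is a pushout of an acyclic cofibration.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cell}]
We use Quillen's Theorem A in the following form: a map of simplicial sets $X\to N\sC$ is a weak equivalence if $X\times_{N\sC}N(\sC/b)$ is weakly contractible for every $b\in\sC$. This is the dual of \cite[Theorem 4.1.3.1]{HTT}, combined with \cite[Proposition 4.1.1.3]{HTT}. Apply it to $E^\Lambda\to N(\sB^\Lambda)$. The slice over $b\in\sB^\Lambda$ is $(E/b)^\Lambda$, which is weakly contractible by Lemma \ref{lem:slice}.
\end{proof}

\subsection{Cell algebras} Let $X$ be an $N\sO$-algebra. The map $N\sO\to\Ex^2N\sO\to\Ex^2N(\sO_{\bL X})$ and the unit $X\to\bR\bL X$ induce a natural map of operads
\[
\eta_X:(N\sO)_X\to\Ex^2N(\sO_{\bL X}),
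\]
which is the unit in arity $0$.

\begin{prop}\label{prop:unit}
Let $\sO$ be a $\Sigma$-free operad in $\Cat^G$. For every cell $N\sO$-algebra $X$, the operad $\sO_{\bL X}$ is $\Sigma$-free and $\eta_X$ is a weak equivalence. In particular, $X\to\bR\bL X$ is a weak equivalence.
\end{prop}

\begin{proof}
We use transfinite induction. If $X$ is initial, then $\sO_{\bL X}=\sO$ and $\eta_X=j$. Limit stages are immediate, because $\bL$, enveloping operads, $\Ex^2N$, and fixed points all commute with filtered colimits.

Suppose the claims hold for $X$, and let $X'=X\sqcup_{\bP Y_0}\bP Y_1$ for a generating cofibration $Y_0\to Y_1$. Put $K=c\Sd^2Y_0$, $L=c\Sd^2Y_1$, and $\sQ=\sO_{\bL X}$. Then $\bL X'=\bL X\sqcup_{\bP K}\bP L$, where $K\to\bL X$ is adjoint to $Y_0\to X\to\Ex^2N\bL X$. By \eqref{eq:env} we have $\sO_{\bL X'}=\sQ\adj{L}$, which is $\Sigma$-free by Proposition \ref{prop:cell}. The map $\eta_{X'}$ is the bottom row of the commutative diagram
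\[
\begin{array}{ccccc}
&&(N\sQ)\adj{NL}&\longrightarrow&N(\sQ\adj{L})\\
&&\big\downarrow&&\big\downarrow\\
(N\sO)_X\adj{Y_1}&\longrightarrow&(\Ex^2N\sQ)\adj{\Ex^2NL}&\longrightarrow&\Ex^2N(\sQ\adj{L}),
\end{array}
\]
whose vertical maps are induced by $j$. The lower left map is induced by $\eta_X$ and the units $Y_i\to\Ex^2\Sd^2Y_i$, so it is a weak equivalence by Lemma \ref{lem:inv}. The same lemma applies to the left vertical map. The right vertical map is $j$, and the top map is a weak equivalence by Proposition \ref{prop:cell}. Hence $\eta_{X'}$ is a weak equivalence.
\end{proof}

\subsection{The model structure}

\begin{prop}\label{prop:model}
If $\sO^\red$ is $\Sigma$-free, then the Thomason model structure on $\sO\Alg$ exists, it is combinatorial and right proper, and $\bL\dashv\bR$ is a Quillen equivalence.
\end{prop}

\begin{proof}
The category $\sO\Alg$ is locally presentable, and its weak equivalences are closed under transfinite composition. By Kan's transfer theorem \cite[Theorem 11.3.2]{Hirschhorn}, it suffices to prove the following. If $K\to L$ is obtained by applying $c\Sd^2$ to a generating acyclic cofibration of $\sSet^G$, then $\sA\to\sA\sqcup_{\bP K}\bP L$ is a weak equivalence for every algebra $\sA$ and every $G$-functor $K\to\sA$.

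The operad $\sO_\sA$ is $\Sigma$-free because it maps to $\sO^\red$. Consider
\[
N\sO_\sA\to(N\sO_\sA)\adj{NL}\to N(\sO_\sA\adj{L}).
\]
The first map is a weak equivalence by Lemma \ref{lem:inv}, since $NK\to NL$ is one, and the second is a weak equivalence by Proposition \ref{prop:cell}. By \eqref{eq:env}, the composite in arity $0$ is the nerve of the map in question. This proves existence.

Right properness is inherited from $\sSet^G$, since $\Ex^2N$ preserves pullbacks. Finally, $\bR$ creates fibrations and weak equivalences, and by Proposition \ref{prop:unit} the unit is a weak equivalence on retracts of cell algebras. Hence the adjunction is a Quillen equivalence.
\end{proof}

\subsection{Lax morphisms} The next argument adapts one of Blackwell, Kelly, and Power \cite[\S\S3--4]{BKP}.

\begin{prop}\label{prop:lax}
For every operad $\sO$ in $\Cat^G$, the inclusions $\sO\Alg\subset\sO\AlgPs\subset\sO\AlgLax$ are equivalences of homotopy theories.
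\end{prop}

\begin{proof}
Fix an algebra $\sA$. A lax morphism $\sA\to\sC$ is given by a fixed set of objects and morphisms of $\sC$ subject to equations. So the set of such morphisms is an accessible, limit-preserving functor of $\sC\in\sO\Alg$, and is therefore representable. Thus $\sO\Alg\subset\sO\AlgLax$ has a left adjoint $\sA\mapsto\sA'$. Its unit $p:\sA\to\sA'$ is lax, its counit $q:\sA'\to\sA$ is strict, and $qp=\id$.

Let $\sC$ be the comma category of triples $(b,a,\varphi:b\to pa)$. It is a strict algebra under the action
\[
o\big((b_i,a_i,\varphi_i)_i\big)=\big(o(b_i),\,o(a_i),\,\partial_o\circ o(\varphi_i)\big),
\]
where $\partial$ is the lax structure of $p$. The projections $\pi_1:\sC\to\sA'$ and $\pi_2:\sC\to\sA$ are strict. The functor $a\mapsto(pa,a,\id)$ is a lax morphism with structure maps $(\partial_o,\id)$, so it equals $sp$ for a strict morphism $s:\sA'\to\sC$. The universal property of $p$ gives $\pi_1s=\id$ and $\pi_2s=q$. The third component of $s$ is therefore a $G$-natural transformation $\id\Rightarrow pq$.

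It follows that $p$ and $q$ are weak equivalences. By naturality of $p$, the left adjoint preserves weak equivalences, so it is a homotopy inverse to the inclusion. The same proof applies verbatim to $\sO\Alg\subset\sO\AlgPs$.
\end{proof}

\section{NSMCs with strict relations}\label{sec:strict}

Throughout this section, $\sO=\SM_{(\cT,R)}$ for arbitrary $\cT$ and $R$, and we identify $\sO$-algebras with $(\cT,R)$-NSMCs by (R1).

\begin{lem}\label{lem:red}
We have $\sO^\red\cong\SM_{(\cT,R')}$, where $R'$ consists of $R$ and all pairs of nullary operations.
\end{lem}

\begin{proof}
A map $\sO^\red\to\sQ$ is a map $\sO\to\sQ$ together with an $\sO$-algebra map $*\to\sQ(0)$. The initial algebra $\sO(0)$ is nonempty. So such an algebra map exists exactly when the functor $\sO(0)\to\sQ(0)$ is constant, and it is then unique. Now apply (R2).
\end{proof}

\subsection{Left properness}

\begin{prop}\label{prop:proper}
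If $\sO^\red$ is $\Sigma$-free and $\sO\to\sO^\red$ is a weak equivalence, then the Thomason model structure on $\sO\Alg$ is left proper.
\end{prop}

\begin{proof}
For an algebra $\sA$, consider the $(G\times\Sigma_m)$-functor
\[
\pi:\sO_\sA(m)\to\sA\times\sO^\red(m).
\]
Its first component substitutes $e$ into all $m$ inputs, and its second component is induced by $\sA\to*$. It is natural in $\sA$, and we claim that it is an equivariant equivalence of categories.

By hypothesis, the stabilizer of any object of $\sO^\red(m)$ fixes some object of $\sO(m)$. Since $\sO(m)$ is codiscrete, there is an equivariant functor $s:\sO^\red(m)\to\sO(m)$. Define $\kappa(a,p)=a\tn s(p)\in\sO_\sA(m)$. The unique morphisms of $\sO(1)$ and $\sO^\red(m)$ give an equivariant natural isomorphism $\pi\kappa\cong\id$.

For the other composite, use \eqref{eq:coeq}. Given $o\in\sO(m+k)$, let $\bar o\in\sO^\red(m)$ be obtained by substituting $*$ into the last $k$ inputs, and define $o^\sharp\in\sO(m+k)$ by
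\[
o^\sharp(x_1,\dots,x_m,a_1,\dots,a_k)=o(e,\dots,e,a_1,\dots,a_k)\tn s(\bar o)(x_1,\dots,x_m).
\]
Then $\kappa\pi[o;a_1,\dots,a_k]=[o^\sharp;a_1,\dots,a_k]$. The assignment $o\mapsto o^\sharp$ is $(G\times\Sigma_m\times\Sigma_k)$-equivariant and commutes with composition in the last $k$ inputs. Hence the unique morphisms $o\to o^\sharp$ descend to an equivariant natural isomorphism $\id\cong\kappa\pi$. This proves the claim.

Consequently, a weak equivalence $\sA\to\sA'$ induces a weak equivalence $\sO_\sA\to\sO_{\sA'}$ of $\Sigma$-free operads. For a Dwyer pair $(L,K)$ and a $G$-functor $K\to\sA$, Proposition \ref{prop:cell} and Lemma \ref{lem:inv} show that $\sO_\sA\adj{L}\to\sO_{\sA'}\adj{L}$ is a weak equivalence. In arity $0$, this says that weak equivalences are stable under pushout along a cell attachment. The general case follows by transfinite induction and passage to retracts.
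\end{proof}

\subsection{Necessity of the freeness hypotheses}

\begin{thm}\label{thm:sharp}
Let $\sO=\SM_{(\cT,R)}$.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item $\sO$ is $\Sigma$-free,
\item $B:\sO\Alg\to B\sO\Alg$ is an equivalence of homotopy theories,
\item there is a $(\cT,R)$-NSMC whose classifying space is nonequivariantly homotopy equivalent to $K(\mathbb{Z},2)$.
\end{enumerate}
\item The Thomason model structure on $\sO\Alg$ exists if and only if $\sO^\red$ is $\Sigma$-free.
\end{enumerate}
\end{thm}

Both obstructions come from the next lemma. The use of trivial even permutations in a telescope is borrowed from Voevodsky's cyclic permutation condition \cite[\S4]{Voevodsky}.

\begin{lem}\label{lem:cocone}
Suppose that $\sO$ is not $\Sigma$-free, and let $\sC$ be an algebra over its underlying nonequivariant operad. Let $J$ be a finite poset with $BJ$ simply connected, and let $D:J\to\sC$ be a functor. Then there is an object $z\in\sC$ such that $D\tn z$ admits a cocone. In particular, $B(D\tn z)$ is null-homotopic.
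\end{lem}

\begin{proof}
Choose $p\in\sO(n)$ and $1\ne\sigma\in\Sigma_n$ with $p\sigma=p$. Let $\mu\in\sO(n)$ be the standard $n$-fold tensor product, and let $w:\mu\to p$ be the unique morphism. The permutation isomorphism $\mu\to\mu\sigma$ is then $(w\sigma)^{-1}\circ w$. The transformations $w$ and $w\sigma$ agree at a constant tuple, so $\sigma$ acts as the identity on $a^{\tn n}$ for every $a\in\sC$.

This property and the conclusion are both invariant under symmetric monoidal equivalence, so we may assume that $\sC$ is permutative. Write $a^k$ for $a^{\tn k}$, and let $m=\max(n,5)$. The kernel of $\Sigma_m\to\mathrm{Aut}(a^m)$ is a nontrivial normal subgroup, so it contains $\tau=(12)(34)$. For morphisms $g:a\to d$ and $h:a'\to a$, naturality of $\tau$ therefore gives
\[
a\tn g\tn a^{m-2}=\tau\circ(g\tn a^{m-1})\quad\text{and}\quad a\tn h\tn a^{m-2}=(h\tn a^{m-1})\circ\tau.
\]
We draw two consequences.

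First, let $f:a\to b$ and $g:a\to d$ be a span. Then
\[
(b\tn g\tn a^{m-2})\circ(f\tn a^{m-1})=(f\tn d\tn a^{m-2})\circ\tau\circ(g\tn a^{m-1}),
\]
because both sides equal $f\tn g\tn a^{m-2}$. So the span can be completed to a commutative square after tensoring with $a^{m-1}$.

Second, let $f,g:a\to b$ and $h:a'\to a$ satisfy $fh=gh$. Then
\[
(b\tn h\tn a^{m-2})\circ(f\tn a'\tn a^{m-2})=(fh\tn a^{m-1})\circ\tau,
\]
and likewise for $g$. So $f$ and $g$ are coequalized by some morphism after tensoring with $a'\tn a^{m-2}$.

Let $x=\bigotimes_{y\in J}D(y)$, and let $\sC'\subset\sC$ be the full subcategory of objects $a$ such that $a\tn a''\cong x^k$ for some $a''$ and $k$. It contains the image of $D$ and is closed under $\tn$. For morphisms of $\sC'$, both consequences hold after tensoring with a power of $x$. Therefore, in
\[
\sE=\mathrm{colim}\big(\sC'\xrightarrow{-\tn x}\sC'\xrightarrow{-\tn x}\cdots\big),
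\]
the class of all morphisms admits a calculus of left fractions.

Let $\gamma:\sE\to\sE[\sE^{-1}]$ be the localization. By \cite[\S I.2]{GZ}, each morphism of $\sE[\sE^{-1}]$ has the form $\gamma(t)^{-1}\gamma(s)$, and $\gamma f=\gamma g$ if and only if $tf=tg$ for some $t$. Together with the completion of spans, these two facts show that each comma category $d\downarrow\gamma$ is filtered. Since $BJ$ is simply connected, $\gamma D$ is isomorphic to a constant functor, so $D$ lifts to such a comma category. As $J$ is finite, $D$ has a cocone in $\sE$, and this cocone is defined at a finite stage of the colimit. Thus $D\tn x^k$ has a cocone in $\sC$ for some $k$.
\end{proof}

For $l\ge0$, let $J_l=c\Sd^{l+2}\partial\Delta^3$. This is a finite poset whose nerve is the $(l+2)$-fold barycentric subdivision of $\partial\Delta^3$, so $BJ_l\cong S^2$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
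Theorem \ref{thm:comp} shows that (a) implies (b). A topological abelian group of type $K(\mathbb{Z},2)$, with trivial $G$-action, is an algebra over every operad in $G$-spaces. So (b) implies (c).

Finally, suppose that $\sO$ is not $\Sigma$-free and that $\sC$ is an algebra with $B\sC$ connected. By simplicial approximation, every map $S^2\to B\sC$ is homotopic to $BD$ for some functor $D:J_l\to\sC$. Choose $z$ as in Lemma \ref{lem:cocone}. Since $z$ is joined to $e$ by a zigzag of morphisms, $B(-\tn z)$ is homotopic to the identity. Hence $BD$ is null-homotopic. Thus $\pi_2B\sC=0$, and (c) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
One direction is Proposition \ref{prop:model}. For the other, suppose that the Thomason model structure exists and that $\sQ=\sO^\red$ is not $\Sigma$-free. The functor
\[
Y\mapsto *\sqcup\bP_\sO(G\times c\Sd^2Y)=\bP_\sQ(G\times c\Sd^2Y)
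\]
is a left Quillen functor from $\sSet$ to $\sO$-algebras under $*$. By Ken Brown's lemma it preserves all weak equivalences, and in particular the last vertex maps $\Sd^l\partial\Delta^3\to\partial\Delta^3$. Forget the $G$-action and restrict to the summands in which every $G$-coordinate is the identity. We find that the induced functors
\[
\sA_l^k\to\sA_0^k,\qquad\text{where }\sA_l^k=\sQ(k)\times_{\Sigma_k}J_l^k,
\]
are nonequivariant weak equivalences for all $k$ and $l$.

The category $\coprod_k\sA_l^k$ is the free nonequivariant $\sQ$-algebra on $J_l$. Let $D_l:J_l\to\sA_l^1$ be the inclusion of its generators. By Lemmas \ref{lem:red} and \ref{lem:cocone}, there are $k\ge1$ and $z\in\sA_0^{k-1}$ such that $D_0\tn z:J_0\to\sA_0^k$ is null-homotopic. For each $l$, choose any object $z_l\in\sA_l^{k-1}$. Since $\sA_0^{k-1}$ is connected, the composite of $D_l\tn z_l$ with the weak equivalence $\sA_l^k\to\sA_0^k$ is null-homotopic. Hence $D_l\tn z_l$ is null-homotopic for \emph{every} $l$.

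Let $W_l$ be the poset of $\Sigma_k$-orbits in $J_l^k$, and compose with the projection $\sA_l^k\to W_l$. We obtain a null-homotopic functor
\[
J_l\to W_l,\qquad y\mapsto\{y,y_2,\dots,y_k\},
\]
where $y_2,\dots,y_k\in J_l$ are the coordinates of $z_l$. We show that this is impossible for large $l$.

Identify $|\partial\Delta^3|$ with $\CP^1$. The elements of $J_l$ are then points of $\CP^1$, and the mesh of the triangulation $BJ_l$ tends to $0$ as $l\to\infty$. Let $\nu:(\CP^1)^k\to\CP^k$ be the symmetric map that multiplies linear forms. Embed $\CP^k$ in a Euclidean space as a retract of its $\delta$-neighborhood $\Omega$, for some $\delta>0$. Applying $\nu$ on vertices and extending linearly defines a map from $BW_l$ to this Euclidean space.

The map $\nu$ is uniformly continuous. So for large $l$, the map just defined lands in $\Omega$, and its composite with $BJ_l\to BW_l$ is everywhere within $\delta$ of $\nu(-,y_2,\dots,y_k)$. These two maps $BJ_l\to\Omega$ are then homotopic along straight lines. Retracting to $\CP^k$ shows that $\nu(-,y_2,\dots,y_k):\CP^1\to\CP^k$ is null-homotopic. But this map is the inclusion of a projective line, which generates $\pi_2\CP^k\cong\mathbb{Z}$. This is a contradiction.
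\end{proof}

For instance, strictly commutative monoidal categories satisfy neither condition of Theorem \ref{thm:sharp}. We close with relations that satisfy the first condition but not the second.

\begin{ex}\label{ex:differ}
Let $\cT$ consist of one trivial $G$-set with three elements, and write $t$ for the corresponding $G$-fixed ternary operation. Let $R$ be the single relation
\[
t(x_1,x_2,e\tn e)\sim t(x_2,x_1,e).
\]
Read from left to right, this is a rewriting rule on terms. It shortens terms, and it has no overlaps, because $t$ occurs only at the root of the left side. Hence every congruence class contains a unique irreducible term. Permuting the variables preserves irreducibility and acts freely on terms, so $\sO$ is $\Sigma$-free. In $\sO^\red$ we have $e\tn e=e$, so $t(x_1,x_2,e)$ is fixed by $\Sigma_2$. Therefore these $(\cT,R)$-NSMCs model all algebras over the $N_\infty$ operad $B\sO$, but Thomason's model structure does not transfer to them.
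\end{ex}

\begin{thebibliography}{99}

\bibitem{BM}
C. Berger and I. Moerdijk.
On the derived category of an algebra over an operad.
Georgian Math. J. 16 (2009), 13--28.

\bibitem{BKP}
R. Blackwell, G. M. Kelly, and A. J. Power.
Two-dimensional monad theory.
J. Pure Appl. Algebra 59 (1989), 1--41.

\bibitem{BH}
A. J. Blumberg and M. A. Hill.
Operadic multiplications in equivariant spectra, norms, and transfers.
Adv. Math. 285 (2015), 658--708.

\bibitem{BMOOPY}
A. M. Bohmann, K. Mazur, A. M. Osorno, V. Ozornova, K. Ponto, and C. Yarnall.
A model structure on $G\mathcal{C}at$.
Contemp. Math. 641 (2015), 123--134.

\bibitem{CCP}
M. Calle, D. Chan, and M. P\'eroux.
Equivariant algebraic $K$-theory of symmetric monoidal Mackey functors.
arXiv:2312.04705.

\bibitem{FSV}
Z. Fiedorowicz, M. Stelzer, and R. M. Vogt.
Rectification of weak product algebras over an operad in $\mathcal{C}at$ and $\mathcal{T}op$ and applications.
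arXiv:1311.2817.

\bibitem{Fresse}
B. Fresse.
Modules over operads and functors.
Lecture Notes in Mathematics 1967. Springer, 2009.

\bibitem{GZ}
P. Gabriel and M. Zisman.
Calculus of fractions and homotopy theory.
Springer, 1967.

\bibitem{GJ}
P. G. Goerss and J. F. Jardine.
Simplicial homotopy theory.
Progress in Mathematics 174. Birkh\"auser, 1999.

\bibitem{GM}
B. Guillou and J. P. May.
Equivariant iterated loop space theory and permutative $G$-categories.
Algebr. Geom. Topol. 17 (2017), 3259--3339.

\bibitem{Hirschhorn}
P. S. Hirschhorn.
Model categories and their localizations.
Mathematical Surveys and Monographs 99. Amer. Math. Soc., 2003.

\bibitem{Lenz}
T. Lenz.
Genuine vs.\ na\"ive symmetric monoidal $G$-categories.
arXiv:2203.02277.

\bibitem{HTT}
J. Lurie.
Higher topos theory.
Annals of Mathematics Studies 170. Princeton University Press, 2009.

\bibitem{Mandell}
M. A. Mandell.
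An inverse $K$-theory functor.
Doc. Math. 15 (2010), 765--791.

\bibitem{Marc}
G. Marc.
A higher Mackey functor description of algebras over an $N_\infty$-operad.
arXiv:2402.12447.

\bibitem{Pavlov}
D. Pavlov.
The enriched Thomason model structure on $2$-categories.
arXiv:2208.02954.

\bibitem{Rubin}
J. Rubin.
Normed symmetric monoidal categories.
arXiv:1708.04777.

\bibitem{ThomCat}
R. W. Thomason.
Cat as a closed model category.
Cahiers Topologie G\'eom. Diff\'erentielle 21 (1980), 305--324.

\bibitem{ThomSpec}
R. W. Thomason.
Symmetric monoidal categories model all connective spectra.
Theory Appl. Categ. 1 (1995), 78--118.

\bibitem{Voevodsky}
V. Voevodsky.
$\mathbb{A}^1$-homotopy theory.
Proceedings of the International Congress of Mathematicians (Berlin, 1998), Doc. Math., Extra Vol. I, 579--604.

\end{thebibliography}
\end{document}
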